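\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\dCI}{\dot{\mathcal{C}}^\infty}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\hg}{\hat g}
\newcommand{\Cp}{\overline{C_+}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ff}{\mathrm{ff}}
\renewcommand{\Re}{\operatorname{Re}}
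\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\dv}{div}

\title[Radiation fields and the red-shift]{Asymptotics of radiation fields by way of the red-shift effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baskin, Vasy, and Wunsch that forward waves on a non-trapping Lorentzian scattering manifold have complete asymptotic expansions, jointly at null and timelike infinity. We treat null infinity as a nondegenerate horizon of the conformally rescaled metric. The compound asymptotics then come from a single expansion with smooth coefficients, and the only microlocal tools needed are elliptic regularity and H\"ormander's propagation theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior at infinity of waves on the non-trapping Lorentzian scattering manifolds of Baskin, Vasy, and Wunsch \cite{BVW}. We give a new proof of the main theorem of that paper, under the same hypotheses and in the sharper form later obtained by its authors in \cite{BVW2}.

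Such a spacetime is the interior of a compact manifold $M$ of dimension $n\geq 2$, with boundary $X=\{\rho=0\}$. A function $v$ divides $X$ into future and past caps $C_\pm$, where $v>0$, and an equatorial region $C_0$, where $v<0$. Light rays run from $S_-=\pa C_-$ to $S_+=\pa C_+$. The model is the radial compactification of Minkowski space $\RR_{z_0}\times\RR^{n-1}_{z'}$, with $\rho=|z|^{-1}$ and $v=(z_0^2-|z'|^2)/|z|^2$ near infinity. The hypotheses are recalled in Section~\ref{sec:hyp}.

Null infinity is the front face $\ff$ of the blow-up $[M;S_+]$. Its interior has coordinates
\[
s=v/\rho\in\RR,\qquad y\in S_+,
\]
and in Minkowski space $s$ is a multiple of retarded time there. The Friedlander radiation field of a wave $w$ is
\[
\cR_+[w](s,y)=\pa_s u|_{\ff},\qquad u=\rho^{-(n-2)/2}w.
\]
A neighborhood of the lift of $\Cp$ to $[M;S_+]$ is a product $[0,\ep)_{1/s}\times\Cp$, in which $\ff$ is given by $v=0$. Separating the variable $s$ at $s=\infty$ produces a family of operators $Q_\sigma$ on $\Cp$ (Section~\ref{sec:form}). We call $\sigma$ a \emph{resonance} if $Q_\sigma$ annihilates a nonzero element of $\CI(\Cp)$, and we set
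\[
\cE=\{\sigma-\imath \ell:\ \sigma\text{ a resonance},\ \ell\in\NN\},\qquad \NN=\{0,1,2,\dots\}.
\]

\begin{theorem}[Baskin--Vasy--Wunsch]\label{thm:main}
Let $g$ be a non-trapping Lorentzian scattering metric on $M$. Suppose that $w$ is tempered, that $\Box_g w\in\dCI(M)$, and that $w=0$ near $\overline{C_-}$. Then $u=\rho^{-(n-2)/2}w$ is smooth on $[M;S_+]$ away from the lift of $\Cp$, and vanishes to infinite order at the lift of $\overline{C_0}$. As $s\to+\infty$,
\begin{equation}\label{eq:main}
u\sim\sum_j\sum_{\kappa\leq m_j}a_{j\kappa}\,s^{-\imath\sigma_j}(\log s)^\kappa,\qquad a_{j\kappa}\in\CI(\Cp),\quad\sigma_j\in\cE.
\end{equation}
This means that for every $A$ there are finitely many terms with $\Im\sigma_j\geq -A$, and that $u$ differs from their sum by a function which is $O(s^{-A})$, uniformly on $\Cp$, and remains so under repeated application of $s\pa_s$ and of arbitrary smooth vector fields on $\Cp$.

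In particular the radiation field exists and satisfies
\begin{equation}\label{eq:rad}
\cR_+[w](s,y)\sim\sum_j\sum_{\kappa\leq m_j}b_{j\kappa}(y)\,s^{-\imath\sigma_j-1}(\log s)^\kappa,
\end{equation}
and at the corner defined by $1/s$ and $v=\rho s$ there is a joint expansion
\begin{equation}\label{eq:joint}
w\sim\rho^{\frac{n-2}{2}}\sum_j\sum_{\kappa\leq m_j}\sum_{\ell=0}^\infty a_{j\kappa\ell}(y)\,(\rho s)^\ell s^{-\imath\sigma_j}(\log s)^\kappa,
\end{equation}
both with smooth coefficients.
\end{theorem}

\begin{remark}
The compound expansion in \cite[Theorem 1.1]{BVW} is written in powers of $|\log\rho|$ and $\log\rho+\log s$. It follows from \eqref{eq:main}, because $\log s$ is the sum of these two quantities. The form \eqref{eq:joint}, which has no logarithms at $\ff$, is the short-range case of \cite[Theorem 1.1]{BVW2}. We do not treat the long-range metrics of \cite{BVW2}, nor the corollaries in \cite{BVW} about special perturbations of Minkowski space.
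\end{remark}

\begin{remark}
In \cite{BVW} the exponents arise from the poles of a family $P_\sigma^{-1}$ on $X$, which is related to an asymptotically hyperbolic resolvent on $C_+$. We show in Section~\ref{sec:poles} that every resonance is such a pole. The shifts by $-\imath\NN$, which are made explicit in \cite{BVW2}, have to be allowed: replacing $v$ by $v+\rho$ preserves the hypotheses and turns $s^{-\imath\sigma}$ into $(s+1)^{-\imath\sigma}$.
\end{remark}

The proof in \cite{BVW} expands $u$ in powers of $\rho$ on $M$ and blows up $S_+$ at the end. It uses b-pseudodifferential operators, radial point estimates with module regularity, Sobolev spaces of variable order, and the semiclassical theory of \cite{VasyKdS}. The coefficients of that expansion are distributions on $X$ that become more singular at each step, and their singularities must be computed to see that certain logarithms cancel. The simplest previous proof that we know, that of \cite{BVW2}, avoids this computation by proving a second expansion at $\ff$ and combining the two with a criterion of Mazzeo and Melrose. It keeps the microlocal machinery just listed. The proof below uses none of that machinery, and it needs only one expansion.

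Most of our ingredients are known. The regularity of the rescaled metric at null infinity goes back to Penrose \cite{Penrose} and Friedlander \cite{Friedlander}. For small perturbations of Minkowski space, Hintz and Vasy \cite{HV} use energy estimates near null infinity and obtain asymptotics at timelike infinity from resonance expansions on static de Sitter space. Theirs is the closest point of view to ours; see \cite{HV2} for a microlocal treatment of null infinity. The red-shift multiplier and commutator are due to Dafermos and Rodnianski \cite{DR,DR2}. Characterizing resonances by smoothness at a horizon is central to Vasy's method \cite{VasyKdS}, and Warnick \cite{Warnick} derived the Fredholm theory from the red-shift, without high energy estimates. The distributions $v_+^{-\imath\sigma}\phi$ of Section~\ref{sec:mapping} occur in \cite{BVW} as resonant states (see also \cite{VasyRel}), and the final contour shift is the usual one \cite{Melrose,BVW}. What we have not found elsewhere is the use of a single red-shift estimate along all of $\ff$, and the proof of the high energy estimate by extension by zero.

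\subsection{A sketch of the proof of Theorem~\ref{thm:main}}

We blow up first. For the metric $\rho^2g$, the face $\ff$ is a null hypersurface, and in the variable $t=\log s$ the region $s\gg1$ is an asymptotically stationary spacetime with $\ff$ as a nondegenerate horizon (Section~\ref{sec:geometry}). Each derivative transversal to this horizon improves by one the exponential weight allowed in an energy estimate. This is the red-shift estimate, Proposition~\ref{prop:redshift}. It controls a function near $\ff$ in terms of its size away from $\ff$.

Away from $\ff$ we work on $M$ itself. An energy estimate gives rapid decay at $C_0$. The light rays over $C_+$, followed backwards in $X$, cross $S_+$ without meeting a radial point and arrive where $w=0$. So H\"ormander's theorem controls $u$ over compact subsets of $C_+$. Together these facts show that $u$ is smooth up to $\ff$, with a fixed exponential bound in $t$ (Section~\ref{sec:reg}).

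The same two estimates, applied to the separated functions $s^{-\imath\sigma}\phi$ extended by zero across $S_+$, give the properties of $Q_\sigma$ that we need (Section~\ref{sec:mapping}). A Fourier transform in $t$ then yields \eqref{eq:main} (Section~\ref{sec:expansion}). Its coefficients and remainders are smooth up to $v=0$, so \eqref{eq:rad} and \eqref{eq:joint} follow by restriction and Taylor's theorem.

\section{b-geometry and two standard estimates}

Throughout, $\chi_0$ is a smooth nondecreasing function equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$, and $\zeta=1-\chi_0$. Products of one-forms are symmetric products. We take $\Box=\dv\nabla$; the overall sign plays no role.

\subsection{b-geometry}

On a collar $[0,\rho_0)\times X$, the \emph{b-vector fields} are spanned by $\rho\pa_\rho$ and the vector fields on $X$ \cite{Melrose}. They are the sections of a bundle ${}^bTM$, and a \emph{b-metric} is a smooth nondegenerate symmetric form on it. We write $\xi$ for the fiber variable on ${}^bT^*M$ dual to $\rho\pa_\rho$. The Hamilton flow of the dual of a b-metric is tangent to $\rho=0$, and it conserves $\xi$ there.

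If $L$ is a polynomial in b-vector fields with smooth coefficients, let $L^\ep$ be its pullback under $\rho\mapsto\ep\rho$. On compact subsets of $(0,\infty)\times X$ the coefficients of $L^\ep$ are smooth down to $\ep=0$, and $L^0$ is the dilation-invariant \emph{normal operator}.

The space $\dCI(M)$ consists of the smooth functions vanishing to infinite order at $X$, and \emph{tempered} distributions are the elements of its dual. Thus if $u$ is tempered and $u^\ep=u(\ep\rho,\cdot)$, there is an $N\in\NN$ such that
\begin{equation}\label{eq:tempered}
\|\chi u^\ep\|_{H^{-N}}=O(\ep^{-N})\quad\text{for every }\chi\in\CI_c((0,\infty)\times X).
\end{equation}

\subsection{The energy inequality}

Let $U$ be an open subset of the interior of a cylinder $\RR\times Y$, with $Y$ compact. Fix finitely many translation-invariant vector fields $Z_i$ spanning the tangent spaces of the cylinder. Write $Z^I$ for a word of length $|I|$ in them, and put
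\[
|\psi|_k^2=\sum_{|I|\leq k}|Z^I\psi|^2.
\]
Let $\hg$ be a metric of signature $(+,-,\dots,-)$ on $U$ with dual metric $G$, let $L=\Box_{\hg}+q$, and let $V$ be a vector field with $\inf\hg(V,V)>0$. We assume that $\hg,G,q,V$ are bounded with all derivatives. A covector $\omega$ is \emph{future causal} if $G(\omega,\omega)\geq0$ and $\omega(V)\geq0$. Set
\[
J=\Re\big(\overline{V\psi}\,\nabla\psi\big)+\tfrac12\big(|\psi|^2-G(d\psi,d\bar\psi)\big)V,\qquad e_\psi(\omega)=\omega(J).
\]
We use the familiar positivity of the energy-momentum tensor. If $\omega$ is future timelike, then $e_\psi(\omega)$ is a positive definite form in $(\psi,d\psi)$. If $\omega\neq0$ is future null, it is a positive definite form in $(\psi,d\psi|_{\ker\omega})$.

\begin{lemma}\label{lem:energy}
There is a constant $C_*$ with the following property. Let $\psi,\Phi,\chi\in\CI(U)$, where $\Phi$ is real, $\chi\geq0$, $-d\chi$ is future causal, and $\supp\chi\cap\supp\psi$ is compact. Then, with respect to the volume density of $\hg$,
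\[
2\int\chi e^{-2\Phi}e_\psi(d\Phi)\leq\int\chi e^{-2\Phi}\Big(C_*|\psi|_1^2+\Re\big(L\psi\,\overline{V\psi}\big)\Big).
\]
\end{lemma}

\begin{proof}
Integrate $\dv(\chi e^{-2\Phi}J)$, and use $d\chi(J)\leq0$ together with $\dv J=\Re(L\psi\,\overline{V\psi})+O(|\psi|_1^2)$.
\end{proof}

\subsection{Propagation of singularities}\label{sec:hormander}

Let $P^\ep$, $\ep\geq0$, be a smooth family of second order differential operators with real principal symbols on a manifold without boundary. H\"ormander's theorem \cite{Hormander}, together with elliptic regularity, says that if $P^0\psi$ is smooth, then $\WF(\psi)$ is a union of maximally extended null bicharacteristics.

Its quantitative form is as follows. Let $B,B_1,E$ be pseudodifferential operators of order $0$ with compactly supported kernels. Suppose that $\WF'(B)\subset\Ell(B_1)$, and that each characteristic point of $P^0$ in $\WF'(B)$ is joined to $\Ell(E)$ by a null bicharacteristic segment of $P^0$ lying in $\Ell(B_1)$. Then for all $k,N$ there are $C$ and $\chi\in\CI_c$ such that
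\begin{equation}\label{eq:hormander}
\|B\psi\|_{H^{k+1}}\leq C\big(\|B_1P^\ep\psi\|_{H^k}+\|E\psi\|_{H^{k+1}}+\|\chi\psi\|_{H^{-N}}\big)
\end{equation}
for all small $\ep\geq0$ and all distributions $\psi$ for which the right side is finite. See \cite[Appendix E.4]{DZ}, and \cite[Section 2.7]{VasyKdS} for the uniformity of the constant under small perturbations.

\section{Geometric set-up}\label{sec:geometry}

\subsection{General hypotheses}\label{sec:hyp}

We restate the assumptions of \cite[Section 3.2]{BVW} in terms of $\hg=\rho^2g$, whose dual we denote by $G$.

\begin{definition}
The metric $g$ is a \emph{Lorentzian scattering metric} if, for some boundary defining function $\rho$ and some $v\in\CI(M)$, the tensor $\hg$ is a b-metric of signature $(+,-,\dots,-)$ such that
\begin{enumerate}
\item $\hg(\rho\pa_\rho,\rho\pa_\rho)$ and $v$ have the same sign on $X$;
\item near $S=\{\rho=v=0\}$,
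\begin{equation}\label{eq:metric}
\hg=v\frac{d\rho^2}{\rho^2}-\frac{d\rho}{\rho}\,(dv+v\alpha_1+\rho\alpha_2)-\tilde g,
\end{equation}
where $\alpha_1,\alpha_2$ are smooth one-forms on $M$, and $\tilde g$ is a smooth symmetric two-tensor on $M$ that is positive definite on $\ker d\rho\cap\ker dv$.
\end{enumerate}
\end{definition}

Over $S$ we have $\hg(\rho\pa_\rho,\cdot)=-\frac12dv$. Hence $d\rho$ and $dv$ are independent there, and the only null covectors over $S$ with $\xi=0$ are the multiples of $dv$. Since $G(dv,dv)$ vanishes on $S$, the Hamilton vector field is radial at these covectors, so they are rest points of the flow on the cosphere bundle. We call them \emph{radial points} and do not count them as bicharacteristics.

\begin{definition}
The metric is \emph{non-trapping} if $S=S_+\sqcup S_-$ and $X\cap\{v>0\}=C_+\sqcup C_-$, where these sets are unions of components and $\pa C_\pm=S_\pm$, and if every null bicharacteristic, including those over $X$, tends to $S_+$ in one direction and to $S_-$ in the other. We put $C_0=X\cap\{v<0\}$.
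\end{definition}

In \cite{BVW} this condition is phrased on the scattering cotangent bundle. Multiplication by $\rho$ identifies the scattering and b-cosphere bundles, and it identifies the null bicharacteristics of the conformal metrics $g$ and $\hg$.

We choose the collar so that $v$ is independent of $\rho$ near $S$. By changing $v$ by $O(\rho)$ away from $S$, which does not affect the form of \eqref{eq:main}, we make it independent of $\rho$ on the whole collar. We use coordinates $(\rho,v,y)$ near $S$, and write $h$ for the Riemannian metric induced on $S$ by $\tilde g$.

The function $u=\rho^{-(n-2)/2}w$ satisfies $Lu\in\dCI(M)$, where
\[
L=\rho^{-\frac{n+2}{2}}\,\Box_g\,\rho^{\frac{n-2}{2}}=\Box_{\hg}+q,\qquad q=-\rho^{\frac{n-2}2}\Box_{\hg}\big(\rho^{-\frac{n-2}2}\big)\in\CI(M).
\]

\subsection{The radiation field blow-up}\label{sec:blowup}

Fix an odd diffeomorphism $t\mapsto s(t)$ of $\RR$ with $s(t)=e^t$ for $t\geq1$. Near $S_+$ define $t$, $x$, and $\beta$ by
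\[
v/\rho=s(t),\qquad x=\rho\,s'(t),\qquad\beta=s''/s'.
\]
For $\pm t\geq1$ we have $x=|v|$, $e^{-|t|}=\rho/|v|$, and $\beta=\pm1$. Thus $x$ is a defining function of $\ff$, and $(e^{-|t|},x,y)$ are projective coordinates at its two corners. A neighborhood of $\ff$ in $[M;S_+]$ is obtained by adding the ends $t=\pm\infty$ to the cylinder
\[
\cU=\RR_t\times[0,x_0]_x\times S_+.
\]
A smooth function on $[M;S_+]$ is bounded on $\cU$ with all derivatives in $(t,x,y)$. We write $O(x^j)$ for $x^j$ times an expression with such coefficients.

\begin{lemma}\label{lem:metric}
If $x_0$ is small, the coefficients of $\hg$, $G$, and $L$ in the coordinates $(t,x,y)$ are smooth on $[M;S_+]$ over $\{x\leq x_0\}$, and
\begin{gather}
\nabla x=-2\pa_t+O(x),\qquad G(dx,dx)=-4\beta x+O(x^2),\label{eq:horizon}\\
G(dy_i,dy_j)=-h^{ij}+O(x).\notag
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
d\rho=\frac{dx-\beta x\,dt}{s'},\qquad v\frac{d\rho}\rho=s\,d\rho,\qquad dv=s\,d\rho+x\,dt,
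\]
and $1/s'$, $s/s'$, $\beta$ are smooth on the blow-up. Since $v\,d\rho^2/\rho^2-d\rho\,dv/\rho=-d\rho\,ds$, equation \eqref{eq:metric} becomes
\[
\hg=\beta x\,dt^2-dx\,dt-h+r,
\]
where $r$ is a quadratic form in $dx$, $x\,dt$, $dy$ with smooth coefficients, whose $dy\,dy$ part vanishes at $x=0$. Consequently
\[
\hg(\pa_t,\cdot)=-\tfrac12dx+x\omega,\qquad\omega(\pa_t)=\beta+O(x),
\]
with $\omega$ smooth. At $x=0$ we get $|\det\hg|=\frac14\det h$, so $G$ and $L$ are smooth, and $\nabla y_i=-h^{ij}\pa_{y_j}$ modulo $\pa_t$. Finally $\nabla x=-2\pa_t+2x\omega^\sharp$, whence $G(dx,dx)=2x\,\omega(\nabla x)=-4\beta x+O(x^2)$.
\end{proof}

On $\cU$ we take the $Z_i$ to be $\pa_t$, $\pa_x$, and a spanning family of vector fields on $S_+$. We set
\begin{equation}\label{eq:V}
V=\Lambda\pa_t-\pa_x,\qquad\theta=\rho\,e^{-t/2}.
\end{equation}
At $x=0$ we have $\hg(V,V)=\Lambda+\hg(\pa_x,\pa_x)$. We fix the constant $\Lambda$ large, so that $V$ is uniformly timelike for small $x$. By \eqref{eq:horizon}, the covector
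\[
x\,d\theta/\theta=dx-(\beta+\tfrac12)x\,dt
\]
has squared length $2x+O(x^2)$, and its value on $V$ is $-1+O(x)$. So after shrinking $x_0$, the covector $-d\theta$ is future timelike on $\cU\cap\{x>0\}$. Moreover $0<\theta\leq Cxe^{-|t|/2}$ there, so the sets $\{\theta\geq c\}$, $c>0$, exhaust this region by compact subsets.

\subsection{The form of the d'Alembertian}\label{sec:form}

Over all of $\Cp$ we use $t=\log s=\log(v/\rho)$. For large $t_0$, the operator $L$ on $[t_0,\infty)_t\times\Cp$ is a polynomial in $\pa_t$ and vector fields on $\Cp$, with coefficients smooth on $[0,e^{-t_0}]_{e^{-t}}\times\Cp$. Near $v=0$ this is Lemma~\ref{lem:metric}. Elsewhere it holds because $e^{-t}$ is a boundary defining function of $M$.

Dilations in $\rho$ are translations in $t$, so freezing the coefficients at $t=\infty$ gives $L^0$. We define families of operators on $X$ and on $\Cp$, respectively, by
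\[
P_\sigma=\rho^{-\imath\sigma}L^0\rho^{\imath\sigma},\qquad Q_\sigma=e^{\imath\sigma t}L^0e^{-\imath\sigma t}.
\]
The first is the family studied in \cite{BVW}. On $C_+$ we have $Q_\sigma=v^{\imath\sigma}P_\sigma v^{-\imath\sigma}$. The coefficients of $Q_\sigma$ are smooth on $\Cp$ and polynomial in $\sigma$, and $Q_\sigma-Q_0$ has order at most one. Since $\rho\pa_\rho$ is timelike over $C_+$, the operator $Q_\sigma$ is elliptic in $C_+$.

\subsection{A time function on the equatorial region}

We use two facts about a connected time-oriented Lorentzian manifold. First, a closed acausal hypersurface $\Sigma$ that meets every inextendible null geodesic is a Cauchy hypersurface \cite{Geroch}, \cite[Corollary 14.54]{ONeill}. Second, in that case the manifold is diffeomorphic to $\RR_T\times\Sigma'$, where $\Sigma'$ is homeomorphic to $\Sigma$ and $dT$ is future timelike \cite[Theorem 1.1]{BS}. The following consequence is noted, for asymptotically de Sitter spaces, in \cite{VasydS}.

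\begin{lemma}\label{lem:time}
There is a $T\in\CI(C_0)$ with $G(dT,dT)>0$ and $T\to\pm\infty$ at $S_\pm$.
\end{lemma}

\begin{proof}
Suppose $n\geq3$. Over $C_0$ the vector $\rho\pa_\rho$ is spacelike, so $G$ restricts to a Lorentzian dual metric on $T^*C_0=\{\xi=0\}$. Its null geodesics are the projections of the null bicharacteristics in $\{\rho=\xi=0\}$. These stay over $C_0$, as they could reach $S$ only at a radial point. So each of them runs between $S_-$ and $S_+$.

By \eqref{eq:horizon}, which applies equally at $S_-$, we have $G(dv,dv)=-4v+O(v^2)$. Thus $v$ is strictly monotone along causal curves in thin collars $\cN_\pm=\{-2v_0<v<0\}$ of $S_\pm$. A null geodesic therefore tends to $S_\pm$ exactly when at some time it lies in $\cN_\pm$ with $v$ increasing, and both conditions are open. Over $\cN_+$, the null vectors leading to $S_+$ bound one of the two timelike cones. Every component of $C_0$ meets $\cN_+$, so by continuity the same is true everywhere. We call this cone the future.

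In $\cN_-$ the function $v$ decreases to the future. Future causal curves can thus cross $\Sigma=\cN_-\cap\{v=-v_0\}$ only outward from the region $\cN_-\cap\{v>-v_0\}$ that it bounds. Hence $\Sigma$ is acausal. It is also compact and meets every inextendible null geodesic. The facts above, applied to each component of $C_0$, give a proper time function $T$. Then $|T|\to\infty$ at $S$, and the signs follow because $T$ increases along future null geodesics.

If $n=2$, every nonzero element of $T^*C_0$ is timelike, and we need only show that each component of $C_0$ is an interval joining $S_-$ to $S_+$. Each circle in $X$ meets $S$. On its universal cover there are two null line fields, and each point of $S$ is a radial point for one of them. By non-trapping, the radial points of either field alternate between $S_+$ and $S_-$. So no three consecutive points of $S$ have the same sign. An interval of $C_0$ with both ends in $S_\pm$, followed by an interval of $C_\pm$, would give three such points.
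\end{proof}

\section{Propagation of regularity}\label{sec:reg}

From now on $u$ is as in Theorem~\ref{thm:main}. Every null bicharacteristic over $M^\circ$ enters the neighborhood of $S_-$ in which $u=0$. By H\"ormander's theorem, $u\in\CI(M^\circ)$.

\subsection{The equatorial region}

\begin{proposition}\label{prop:C0}
Over compact subsets of $C_0$, all b-derivatives of $u$ are $O(\rho^\infty)$.
\end{proposition}

\begin{proof}
We work on $U=\{0<\rho<\rho_1,\ |T|<T_1\}$, with cylinder variable $\log\rho$ and $V=\nabla T$. Take $T_1$ large, and then $\rho_1$ and $\eta>0$ small. Then $u=0$ on $U\cap\{T<1-T_1\}$, and $dT\pm\eta\,d\rho/\rho$ are uniformly future timelike on $U$. Put
\begin{gather*}
\psi=\zeta(2\rho/\rho_1)u,\qquad\Phi=\lambda(T+\eta\log\rho),\\
\chi=\chi_0(T_1-T)\,\chi_0(R-T+\eta\log\rho).
\end{gather*}
Apply Lemma~\ref{lem:energy} to $Z^I\psi$, $|I|\leq k$, and sum. As $[L,Z^I]$ has order at most $k+1$, we obtain
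\[
\lambda\int\chi e^{-2\Phi}|\psi|_{k+1}^2\leq C\int\chi e^{-2\Phi}\big(|\psi|_{k+1}^2+|L\psi|_k^2\big),
\]
with $C$ independent of $\lambda>0$ and $R$. For large $\lambda$ we absorb the first term on the right and let $R\to\infty$. Since $|L\psi|_k=O(\rho^\infty)$, it follows that $\rho^{-\lambda\eta}|\psi|_{k+1}$ is square integrable on $U\cap\{T<T_1-1\}$. As $T_1$, $k$, and $\lambda$ can be taken arbitrarily large, Sobolev embedding finishes the proof.
\end{proof}

\subsection{The interior of the future cap}

\begin{lemma}\label{lem:cap}
Let $\Omega\Subset\Omega'\Subset(0,\infty)\times C_+$ be open, let $O$ be a neighborhood of $S_-$ in $X$, and let $k,N\in\NN$. There are $C$ and $\chi\in\CI_c((0,\infty)\times X)$ such that
\[
\|\psi\|_{H^{k+1}(\Omega)}\leq C\big(\|L^\ep\psi\|_{H^k(\Omega')}+\|\chi(\rho\pa_\rho)^{k+N}L^\ep\psi\|_{H^{-N}}+\|\chi\psi\|_{H^{-N}}\big)
\]
for all small $\ep\geq0$ and all distributions $\psi$, defined near $\supp\chi$, that vanish over $O$.
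\end{lemma}

\begin{proof}
Let $B\in\CI_c(\Omega')$ equal $1$ on $\Omega$. Since $\rho\pa_\rho$ is timelike over $C_+$, the characteristic points of $L^0$ over $\supp B$ have $\xi\neq0$. Their bicharacteristics conserve $\xi$, and by non-trapping they reach $(0,\infty)\times O$. By compactness we can choose these segments to lie in a compact subset $\Gamma\subset\{\xi\neq0\}$ of the cosphere bundle, and to end where a fixed function $E\in\CI_c((0,\infty)\times O)$ is nonzero.

Apply \eqref{eq:hormander} with $B_1=\chi_1+B_2$. Here $0\leq\chi_1\in\CI_c(\Omega')$ is positive on $\supp B$, while $B_2$ has a nonnegative principal symbol, is elliptic on $\Gamma$, and has $\WF'(B_2)\subset\{\xi\neq0\}$. We have $E\psi=0$. As $\rho\pa_\rho$ is elliptic on $\WF'(B_2)$, there is a cutoff $\chi_2$ with
\[
\|B_2L^\ep\psi\|_{H^k}\leq C\big(\|\chi_2(\rho\pa_\rho)^{k+N}L^\ep\psi\|_{H^{-N}}+\|\chi_2L^\ep\psi\|_{H^{-N-2}}\big).
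\]
The last norm is at most $C\|\chi\psi\|_{H^{-N}}$ once $\chi=1$ on a large enough compact set.
\end{proof}

Apply the lemma to $\psi=u^\ep$, with $N$ as in \eqref{eq:tempered} and $k$ arbitrary. The terms containing $L^\ep u^\ep=(Lu)^\ep$ are $O(\ep^\infty)$, so Sobolev embedding gives the following.

\begin{corollary}\label{cor:cap}
Over compact subsets of $C_+$, all b-derivatives of $u$ are $O(\rho^{-N})$.
\end{corollary}

\subsection{Null infinity}

The next estimate assumes nothing about the growth of $\psi$ as $x\to0$ or $t\to\pm\infty$.

\begin{proposition}\label{prop:redshift}
There is a constant $c_*$ with the following property. Let $k\in\NN$, and let $\varphi(t)$ be smooth and real, with $\varphi'$ bounded and
\begin{equation}\label{eq:threshold}
\varphi'+k\beta\geq c_*.
\end{equation}
Then there are $x_1\in(0,x_0)$ and $C$, depending only on $k$ and a bound for $|\varphi'|$, such that
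\[
\int_{\cU}e^{-2\varphi}|\psi|_{k+1}^2\leq C\int_{\cU}e^{-2\varphi}|L\psi|_k^2
\]
for every $\psi\in\CI(\cU\cap\{x>0\})$ that vanishes for $x\geq x_1$.
\end{proposition}

\begin{proof}
Write $|\psi|_{k+1}^2=a^2+b^2$, where $a=|\pa_x^{k+1}\psi|$ and $b\geq0$ collects all other words. We apply Lemma~\ref{lem:energy} to $Z^I\psi$, $|I|\leq k$, with $V$ and $\theta$ from \eqref{eq:V} and
\[
\Phi=\varphi(t)-\mu x,\qquad\chi=\chi_0(R\theta).
\]
Below, sums run over $|I|\leq k$, and constants do not depend on $\mu\geq1$, $R$, or $x_1$.

At $x=0$ the covector $-dx$ is future null, and its kernel is spanned by the $Z_i$ other than $\pa_x$. Since $\pa_x$ commutes with every $Z_i$, each word of length $k+1$ except $\pa_x^{k+1}$ can be written with one of these tangential fields on the left. Hence, for some $c>0$,
\[
\sum e_{Z^I\psi}(-dx)\geq c\,b^2-Cx(a^2+b^2).
\]
The coefficient of $|\pa_x\psi|^2$ in $e_\psi(dt)$ is $-G(dt,dx)-\frac\Lambda2G(dx,dx)=2+O(x)$. Therefore
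\[
\Big|\sum e_{Z^I\psi}(dt)-2a^2\Big|\leq C(ab+b^2+xa^2).
\]
We also have $\sum|Z^I\psi|_1^2\leq a^2+2b^2$.

It remains to examine the commutators. If $Z^I\neq\pa_x^k$, then $|VZ^I\psi|\leq Cb$ and $|LZ^I\psi|\leq|L\psi|_k+C(a+b)$. For $Z^I=\pa_x^k$ we use that the coefficient of $\pa_x^2$ in $L$ is $-4\beta x+O(x^2)$. Up to errors bounded by $C(b+xa)$, this gives
\[
L\pa_x^k\psi=\pa_x^kL\psi+4k\beta\,\pa_x^{k+1}\psi,\qquad V\pa_x^k\psi=-\pa_x^{k+1}\psi.
\]
It follows that
\[
\sum\Re\big(LZ^I\psi\,\overline{VZ^I\psi}\big)\leq-4k\beta a^2+C\big(ab+b^2+xa^2+(a+b)|L\psi|_k\big).
\]

Inserting these bounds in Lemma~\ref{lem:energy}, we get
\begin{multline*}
\int\chi e^{-2\Phi}\big((4\varphi'+4k\beta-C_*)a^2+2c\mu b^2\big)\\
\leq C\int\chi e^{-2\Phi}\big(ab+b^2+\mu x_1(a^2+b^2)+(a+b)|L\psi|_k\big).
\end{multline*}
With $c_*=(C_*+1)/4$, the coefficient of $a^2$ on the left is at least $1$. Choose $\mu$ large to absorb $ab+b^2$, and then $x_1$ small to absorb the next term. The Cauchy--Schwarz inequality now gives
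\[
\int\chi e^{-2\Phi}|\psi|^2_{k+1}\leq C'\int\chi e^{-2\Phi}|L\psi|_k^2.
\]
Let $R\to\infty$, and note that $e^{2\mu x}$ is bounded above and below.
\end{proof}

\begin{corollary}\label{cor:apriori}
The function $u$ extends smoothly to $x=0$. On $\cU$, all its derivatives are $O(e^{-A|t|})$ as $t\to-\infty$, for every $A$. There is a $\lambda_0$ such that all its derivatives are $O(e^{\lambda_0t})$ on $[t_0,\infty)\times\Cp$.
\end{corollary}

\begin{proof}
Let $\lambda_0=\max(c_*,N+1)$. Given $k$ and $A\geq\lambda_0+k\sup|\beta|$, choose $\varphi$ with $\varphi'=A$ for $t\leq1$, with $\varphi'=\lambda_0$ for $t\geq2$, and with $\varphi'\geq\lambda_0$ in between. Then \eqref{eq:threshold} holds. Take $\psi=\zeta(x/x_1)u$, so that
\[
L\psi=\zeta(x/x_1)Lu+[L,\zeta(x/x_1)]u.
\]
All derivatives of the first term are $O(\rho^\infty)$, and $\rho\leq Ce^{-|t|}$. The second term is supported in $x\geq x_1/2$, hence away from $S_+$ in $M$. There Proposition~\ref{prop:C0} and Corollary~\ref{cor:cap} show that the derivatives of $u$ decay faster than any exponential as $t\to-\infty$, and are $O(e^{Nt})$ as $t\to+\infty$. Thus $e^{-\varphi}|L\psi|_k\in L^2$, and so $e^{-\varphi}|u|_{k+1}\in L^2(\cU)$. Since $k$ and $A$ are arbitrarily large, Sobolev embedding on unit intervals in $t$ gives the assertions on $\cU$. Corollary~\ref{cor:cap} covers the rest of $\Cp$.
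\end{proof}

\section{The mapping properties of $Q_\sigma$}\label{sec:mapping}

We write $\|\cdot\|_k$ for the usual $H^k$ norm on the compact manifold with boundary $\Cp$; no boundary condition is imposed. For $\phi\in\CI(\Cp)$ and $\Im\sigma>0$, let $v_+^{-\imath\sigma}\phi$ be the extension by zero of $v^{-\imath\sigma}\phi$ from $C_+$ to $X$.

\begin{lemma}\label{lem:zero}
The distribution $v_+^{-\imath\sigma}\phi$ continues meromorphically to $\sigma\in\CC$. It has at most simple poles, at $\sigma=-\imath m$ for $m=1,2,\dots$, where the residue is a nonzero constant times $\delta^{(m-1)}(v)\phi$. It satisfies
\begin{equation}\label{eq:intertwine}
P_\sigma(v_+^{-\imath\sigma}\phi)=v_+^{-\imath\sigma}Q_\sigma\phi.
\end{equation}
Given $A$, for all large $k$ we have $\|v_+^{-\imath\sigma}\phi\|_{H^{-k}(X)}\leq C\|\phi\|_k$, uniformly in $|\Im\sigma|\leq A$, $|\Re\sigma|\geq1$.
\end{lemma}

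\begin{proof}
Only a collar of $S_+$ matters. With $z=-\imath\sigma$, and $F$ the product of $\phi$ and a test density, the continuation and its residues are given by
\[
\int_0^\infty v^zF\,dv=\frac{(-1)^m}{(z+1)\cdots(z+m)}\int_0^\infty v^{z+m}\,\pa_v^mF\,dv.
\]
For $|\Im z|\geq1$ the prefactor has modulus at most $1$. The bound follows on taking $m\geq A$ and $k>m+n/2$. If $\Im\sigma>2$, then $v_+^{-\imath\sigma}\phi\in\mathcal{C}^2(X)$ and \eqref{eq:intertwine} holds pointwise. It holds in general by analytic continuation.
\end{proof}

\begin{proposition}\label{prop:Q}
Given $A$, let $k$ be sufficiently large. Then for $|\Im\sigma|\leq A$ and $\phi\in\CI(\Cp)$,
\begin{align}
\|\phi\|_{k+1}&\leq C_\sigma\big(\|Q_\sigma\phi\|_k+\|\phi\|_0\big),\label{eq:fredholm}\\
\|\phi\|_{k+1}&\leq C|\sigma|^{3k+1}\|Q_\sigma\phi\|_k\qquad\text{if }|\Re\sigma|\geq C.\label{eq:high}
\end{align}
\end{proposition}

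\begin{proof}
Take $k\geq A+c_*$, and large enough for Lemma~\ref{lem:zero}. Because $\beta=1$ for $t\geq1$, we can satisfy \eqref{eq:threshold} with $\varphi=t\Im\sigma$ for $t\geq2$, and with $\varphi'$ bounded independently of $\sigma$. Suppose first that $\phi$ is supported in $v\leq x_1$. Apply Proposition~\ref{prop:redshift} to $\psi=\chi_1(t/R)e^{-\imath\sigma t}\phi$, where $0\neq\chi_1\in\CI_c((1,2))$. Divide by $R$ and let $R\to\infty$. The contributions of $L-L^0$ and of the derivatives of $\chi_1$ disappear, leaving
\[
\|\phi\|_{k+1}\leq C\langle\sigma\rangle^k\|Q_\sigma\phi\|_k.
\]
For general $\phi$ we apply this to $\zeta(v/x_1)\phi$. With $K=C_+\cap\{v>x_1/2\}$, we obtain
\begin{equation}\label{eq:collar}
\|\phi\|_{k+1}\leq C\langle\sigma\rangle^{k+1}\big(\|Q_\sigma\phi\|_k+\|\phi\|_{H^{k+1}(K)}\big).
\end{equation}
Interior elliptic regularity now gives \eqref{eq:fredholm}.

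For $|\Re\sigma|\geq1$ we estimate the last term of \eqref{eq:collar} by Lemma~\ref{lem:cap} instead, with
\[
\ep=0,\qquad N=2k+2,\qquad\Omega=(1,2)_t\times K,\qquad\psi=\rho^{\imath\sigma}v_+^{-\imath\sigma}\phi.
\]
This $\psi$ vanishes over $X\setminus\Cp$ and equals $e^{-\imath\sigma t}\phi$ over $C_+$. By \eqref{eq:intertwine}, $L^0\psi$ has the same form, with $Q_\sigma\phi$ in place of $\phi$. On both, $\rho\pa_\rho$ acts as multiplication by $\imath\sigma$. Writing $\psi=(\imath\sigma)^{-k-2}(\rho\pa_\rho)^{k+2}\psi$ and using Lemma~\ref{lem:zero}, we find
\[
\|\chi\psi\|_{H^{-N}}\leq C|\sigma|^{-k-2}\|\phi\|_k.
\]
In the same way $\|\chi(\rho\pa_\rho)^{k+N}L^0\psi\|_{H^{-N}}\leq C|\sigma|^{2k}\|Q_\sigma\phi\|_k$, and clearly $\|L^0\psi\|_{H^k(\Omega')}\leq C|\sigma|^k\|Q_\sigma\phi\|_k$. Hence
\[
\|\phi\|_{H^{k+1}(K)}\leq C|\sigma|^{2k}\|Q_\sigma\phi\|_k+C|\sigma|^{-k-2}\|\phi\|_k.
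\]
Substituting this in \eqref{eq:collar} gives \eqref{eq:high} up to an error $C|\sigma|^{-1}\|\phi\|_k$, which is absorbed when $|\Re\sigma|$ is large.
\end{proof}

\begin{corollary}\label{cor:mero}
Each horizontal strip contains finitely many resonances. Let $F$ be a meromorphic function on $\{\Im\sigma>\lambda\}$ with values in $\CI(\Cp)$. Suppose that $Q_\sigma U(\sigma)=F(\sigma)$ for large $\Im\sigma$, where $U$ is holomorphic with values in $\CI(\Cp)$. Then $U$ continues to a meromorphic $\CI(\Cp)$-valued solution on $\{\Im\sigma>\lambda\}$, and each of its poles is a pole of $F$ or a resonance.
\end{corollary}

\begin{proof}
Take $A$ large and $k$ as in Proposition~\ref{prop:Q}. Let $\cX^k\subset H^{k+1}$ be the closure of $\CI(\Cp)$ in the graph norm $(\|\phi\|^2_{k+1}+\|Q_0\phi\|^2_k)^{1/2}$. Then $Q_\sigma:\cX^k\to H^k$ is a holomorphic family, and both estimates extend to $\cX^k$. For $|\Im\sigma|<A$ it has finite dimensional kernel and closed range, by \eqref{eq:fredholm} and Rellich's theorem. It is injective for large $|\Re\sigma|$ by \eqref{eq:high}. Lemma~\ref{lem:left} now gives the first assertion, and also the continuation of $U$ with values in $H^{k+1}$.

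The continuations for different $k$ agree, so $U$ and its Laurent coefficients are smooth. At a pole $\sigma_0$ of $U$ where $F$ is regular, the leading Laurent coefficient of $U$ is annihilated by $Q_{\sigma_0}$.
\end{proof}

\section{The connection between $Q_\sigma$ and $P_\sigma$}\label{sec:poles}

This section compares our exponents with those of \cite{BVW}, and is not used in the proof of Theorem~\ref{thm:main}. The asymptotically hyperbolic operator on $C_+$ in \cite[Section 7]{BVW} is
\[
L_{\sigma,+}=v^{\frac12+\frac n4+\frac{\imath\sigma}2}P_\sigma v^{\frac12-\frac n4-\frac{\imath\sigma}2}.
\]
So $\sigma$ is a resonance exactly when $L_{\sigma,+}$ annihilates a nonzero outgoing function, meaning an element of $v^{\frac{n-2}4-\frac{\imath\sigma}2}\CI(\Cp)$.

The spaces on which $P_\sigma$ is inverted in \cite[Section 5]{BVW} have Sobolev order less than $\frac12+\Im\sigma$ at $N^*S_+$. The next proposition therefore shows that every resonance is a pole of $P_\sigma^{-1}$.

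\begin{proposition}
If $\sigma_0$ is a resonance, then $P_{\sigma_0}$ annihilates a nonzero distribution that is supported in $\Cp$, is conormal to $S_+$, and lies in $H^r(X)$ for all $r<\frac12+\Im\sigma_0$.
\end{proposition}

\begin{proof}
Let $Q=Q_{\sigma_0}$, and let $0\neq\phi\in\CI(\Cp)$ satisfy $Q\phi=0$. By \eqref{eq:intertwine} we can take $v_+^{-\imath\sigma_0}\phi$, unless $\sigma_0=-\imath m$ with $m$ a positive integer.

In that case let $\cI=v^m\CI(\Cp)$. By Lemma~\ref{lem:metric}, near $v=0$,
\[
Q=-4(v\pa_v+1-m)\pa_v+W,
\]
where $W$ is a polynomial of degree at most two in $v\pa_v$ and $\pa_y$, whose $\pa_y\pa_y$ part at $v=0$ is $-h^{ij}\pa_{y_i}\pa_{y_j}$. Thus $Q$ acts on $\CI(\Cp)/\cI$. For $j<m$, the coefficient of $v^j$ in $Q\sum_{i<m}v^if_i(y)$ is
\[
4(j+1)(m-1-j)f_{j+1}+\sum_{i\leq j}D_{ji}f_i,
\]
where the $D_{ji}$ have order at most two and $D_{jj}$ has principal symbol $|\eta|_h^2$. When these coefficients are prescribed, the equations with $j<m-1$ determine $f_1,\dots,f_{m-1}$ from $f_0$. The last one becomes an elliptic equation for $f_0$ on $S_+$, whose principal symbol is a real constant times $|\eta|_h^{2m}$. It has index zero. (If $n=2$, it is a square linear system.) So if $Q$ is injective on $\CI(\Cp)/\cI$, it is also surjective.

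If it is not injective, choose $f\notin\cI$ with $Qf\in\cI$. Taking residues in \eqref{eq:intertwine} shows that $P_{\sigma_0}$ annihilates $\delta^{(m-1)}(v)f\neq0$.

If it is injective, then $\phi\in\cI$, and we can choose $f$ with $Qf+(\pa_\sigma Q_\sigma)|_{\sigma_0}\phi\in\cI$. The family $v_+^{-\imath\sigma}(\phi+(\sigma-\sigma_0)f)$ is regular at $\sigma_0$, and by \eqref{eq:intertwine} its image under $P_\sigma$ vanishes there. Its value at $\sigma_0$ is the extension by zero of $v^{-m}\phi\neq0$, plus a multiple of $\delta^{(m-1)}(v)f$. This distribution has the stated properties.
\end{proof}

\section{An asymptotic expansion}\label{sec:expansion}

We now prove \eqref{eq:main}. Replace $u$ by $\chi_0(t-t_0)u$, regarded as a function on $\RR\times\Cp$. By Corollary~\ref{cor:apriori} it is smooth, and all derivatives of $Lu$ still decay faster than any exponential.

Say that a smooth function $F$ supported in $t\geq t_0$ has an \emph{expansion of order $\lambda$} if, on $t\geq t_0$, it is a finite sum of terms
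\begin{equation}\label{eq:terms}
a\,t^\kappa e^{-\imath\sigma t},\qquad a\in\CI(\Cp),\quad\kappa\in\NN,\quad\sigma\in\cE,
\end{equation}
plus a remainder that is $O(e^{\lambda t})$ with all derivatives. The transform
\[
\widehat F(\sigma)=\int e^{\imath\sigma t}F\,dt
\]
then continues meromorphically to $\Im\sigma>\lambda$, with values in $\CI(\Cp)$. It has finitely many poles, all in $\cE$, and it is bounded as $|\Re\sigma|\to\infty$ in closed strips. The same applies to each $\pa_t^jF$, so $\widehat F$ is in fact rapidly decreasing there.

By Corollary~\ref{cor:apriori}, $u$ has an expansion of order $\lambda_0$, with no terms. Suppose that it has one of order $\lambda\leq\lambda_0$. The coefficients of $L-L^0$ are smooth in $e^{-t}$ and vanish at $e^{-t}=0$, and $\cE-\imath\subset\cE$. By Taylor's theorem,
\[
F=L^0u=Lu-(L-L^0)u
\]
has an expansion of order $\lambda-1$. Since $Q_\sigma\widehat u=\widehat F$ for $\Im\sigma>\lambda_0$, Corollary~\ref{cor:mero} continues $\widehat u$ meromorphically to $\Im\sigma>\lambda-1$, with poles in $\cE$. By \eqref{eq:high}, in each closed strip $\widehat u$ has finitely many poles, and it is rapidly decreasing in every $H^k$ as $|\Re\sigma|\to\infty$.

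In the inversion formula
\[
u=\frac1{2\pi}\int_{\Im\sigma=\lambda_0+1}e^{-\imath\sigma t}\,\widehat u(\sigma)\,d\sigma
\]
we may therefore move the contour to a line $\Im\sigma=\lambda'\in(\lambda-1,\lambda-\frac12)$ that contains no pole. The residues are finite sums of terms \eqref{eq:terms}, and the new integral is $O(e^{\lambda't})$ with all derivatives. Thus $u$ has an expansion of order $\lambda-\frac12$.

By induction $u$ has expansions of every order. They are consistent, because their terms are the residues of the single meromorphic function $e^{-\imath\sigma t}\widehat u(\sigma)$, up to a fixed constant. Since $t=\log s$, this proves \eqref{eq:main}, with $\sigma_j$ the poles of $\widehat u$ and $m_j+1$ their orders.

\section{The asymptotics of the radiation field}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The function $u$ is smooth in $M^\circ$ and vanishes near $\overline{C_-}$. By Proposition~\ref{prop:C0} it vanishes to infinite order at $C_0$. By Corollary~\ref{cor:apriori} it is smooth up to the interior of $\ff$. The same corollary shows that near the corner $t=-\infty$ it is a smooth function of $(e^{-|t|},x,y)$, vanishing to infinite order at $e^{-|t|}=0$. This proves the first assertion, and shows that $\cR_+[w]$ is defined.

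The expansion \eqref{eq:main} is uniform on $\Cp$ and may be differentiated. Restricting it to $v=0$ and applying $\pa_s$ gives \eqref{eq:rad}, with
\[
b_{j\kappa}=\big(-\imath\sigma_ja_{j\kappa}+(\kappa+1)a_{j,\kappa+1}\big)\big|_{S_+},\qquad a_{j,m_j+1}=0.
\]
Finally, the coefficients and remainders in \eqref{eq:main} are smooth in $v$ at fixed $s$, and the remainder estimates hold for all $v$-derivatives. Taylor expansion at $v=0$ thus gives \eqref{eq:joint}, with $a_{j\kappa\ell}=\frac1{\ell!}\pa_v^\ell a_{j\kappa}|_{S_+}$.
\end{proof}

\appendix

\section{Meromorphic left inverses}

We have not shown that $Q_\sigma$ is ever surjective. This is unnecessary, because we only continue a solution that is already given. The relevant statement is a standard variant of the analytic Fredholm theorem \cite[Appendix C]{DZ}, which says that a holomorphic Fredholm family on a connected open set has a meromorphic inverse if it is invertible at one point.

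\begin{lemma}\label{lem:left}
Let $Q(\sigma):\cX\to\cY$ be a holomorphic family of bounded operators between Hilbert spaces, on a connected open set $\Omega\subset\CC$. Suppose that each $Q(\sigma)$ has finite dimensional kernel and closed range, and that one of them is injective. Then $Q(\sigma)$ is injective outside a closed discrete subset of $\Omega$. If $F:\Omega\to\cY$ is meromorphic, then any holomorphic solution of $QU=F$ on a nonempty open subset extends to a meromorphic solution on $\Omega$.
\end{lemma}

\begin{proof}
Given $\sigma_0$, let $\Pi$ be the orthogonal projection onto $\ker Q(\sigma_0)$. Choose a bounded $B$ with $BQ(\sigma_0)=I-\Pi$, and a disc $D\subset\Omega$ about $\sigma_0$ on which $BQ(\sigma)+\Pi$ is invertible. Such discs cover $\Omega$.

Suppose that $Q(\sigma_1)$ is injective for some $\sigma_1\in D$, and let $B_1$ be a bounded left inverse of it. Then $(B+\Pi B_1)Q(\sigma)$ differs from $BQ(\sigma)+\Pi$ by an operator of finite rank that vanishes at $\sigma_1$. By the analytic Fredholm theorem it has a meromorphic inverse on $D$. Hence $Q$ has a meromorphic left inverse $B_D$ on $D$, and is injective away from its poles. Every disc meeting $D$ then contains a point of injectivity, and by connectedness all the discs do.

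If $F$ lies in the range of $Q$ on a nonempty open subset of $D$, then $QB_DF=F$ on that subset, and hence on $D$. By connectedness this identity holds on every disc. The functions $B_DF$ agree with each other and with $U$ by injectivity.
\end{proof}

\end{document}
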